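# RANDOM HEEGAARD SPLITTINGS FROM SHORT WORDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the number of random Dehn twists needed for a Heegaard splitting of genus $g$ to have the finite quotients predicted by Dunfield and Thurston. For every nontrivial finite group $G$, order $g\log g$ twists are necessary and sufficient for the expected number of surjections from the fundamental group onto $G$ to approach its limit. The induced random walk on homomorphisms from the surface group to $G$ needs order $g^2$ steps to become uniform.

*AMS subject classifications.* Primary 60B15, 57K30; secondary 60J10, 57K20.

*Key words and phrases.* Random walk, mapping class group, Heegaard splitting, finite quotient, spectral gap, entropy.

## 1. Introduction.

Suppose that two handlebodies of genus $g$ are glued along a product of $L$ randomly chosen Dehn twists. How many covers with a given finite deck group does the resulting $3$-manifold have? How likely is its first homology modulo $p$ to vanish? And how large must $L$ be before the answers stop changing?

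Dunfield and Thurston (2006) answered the first two questions in an iterated limit. If first $L\to\infty$ and then $g\to\infty$, the expected number of surjections from the fundamental group onto a finite group $G$ tends to $|[G,G]|\cdot|H_2(G;\mathbb Z)|$. In the same iterated limit, Sawin and Wood (2024) found the distribution of the whole profinite completion. Estimates in $L$ for fixed genus appear in Kowalski (2008) and in Lubotzky, Maher and Wu (2016). These results leave the third question open for growing genus, and we know of no published answer to it.

We answer it up to a constant factor, for the Lickorish twists and for other generating sets that act on two adjacent handles at a time. For each nontrivial $G$, order $g\log g$ steps are necessary and sufficient. It follows that the Poisson law for simple quotients, and the limiting probability of a mod $p$ homology sphere, hold whenever $L/(g\log g)\to\infty$. We do not identify the best constant, and we do not treat the finer invariants of Sawin and Wood.

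The argument of Dunfield and Thurston rests on equidistribution in the orbits of the mapping class group on homomorphisms to $G$. We show that such equidistribution takes order $g^2$ steps, so it cannot give our result. Instead, we split the relevant $\ell^2$ norm according to the places along the surface at which local equilibrium fails. An entropy argument bounds the size of each piece, and a spectral gap makes each piece decay at a rate proportional to its number of failures.

The closest results that we know concern other models. Mészáros (2024) found a threshold at logarithmic band width for cokernels of $p$-adic band matrices. Barak, Chou and Gao (2021) and Dalzell, Hunter-Jones and Brandão (2022) showed that a second moment of random quantum circuits converges at logarithmic depth. Schuster, Haferkamp and Huang (2025) treated higher moments by gluing overlapping blocks of logarithmic size.

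Section 2 defines the random walk, describes its orbits, and bounds its spectral gap. Section 3 applies these results to Heegaard splittings.

## 2. Surfaces, Homomorphisms, and Random Walks.

### 2.1. Introduction.

Picture a surface with one boundary component and $g\ge2$ handles in a row. Its fundamental group $F_{2g}$ is free on $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$. The boundary is the word $[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]$, where $[a,b]=aba^{-1}b^{-1}$. By the Dehn–Nielsen–Baer theorem, the mapping class group is the group of automorphisms of $F_{2g}$ that fix this word. See Farb and Margalit (2012) for background.

Let $\Gamma$ be this group for $g=2$. For $s\in\Gamma$ and $1\le i<g$, let $s^{(i)}$ act as $s$ on handles $i,i+1$ and fix the other generators. The elements $s^{(i)}$ include the $3g-1$ twists of Lickorish (1964). After the boundary is capped, they therefore generate the mapping class group of the closed surface.

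Fix a finite symmetric generating set $\mathcal S$ of $\Gamma$ containing the identity, and fix $\kappa>0$. Let $\nu_1,\dots,\nu_{g-1}$ be symmetric probability measures on $\mathcal S$ that give each element mass at least $\kappa$. One *step* chooses $i$ uniformly, chooses $s$ from $\nu_i$, and applies $s^{(i)}$. We assume that a step is the identity with probability at least $\frac12$. The lazy simple random walk on the Lickorish twists and their inverses is of this form, with $\kappa=1/40$. Let $\varphi_L$ be the composition of $L$ independent steps.

Let $G$ be a finite group of order $N$. We identify $\Omega:=\operatorname{Hom}(F_{2g},G)$ with the set of tuples
$$x=((a_1,b_1),\dots,(a_g,b_g))\in(G^2)^g,$$
and we call each pair a *handle* of $x$. The sequence $x\circ\varphi_L$ is a Markov chain with a symmetric transition matrix $P$. Let $U_x$ be the uniform distribution on the orbit of $x$.

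Throughout, $C,C_1,C_2,\eta$ and $\gamma$ are positive constants that depend only on $G$, $\mathcal S$ and $\kappa$. The values of $C$ and $\eta$ may change from line to line.

**Theorem 2.1.1.** *For all $g$, $L$ and $x\in\Omega$,*
$$\|P^L(x,\cdot)-U_x\|_{\rm TV}\le\tfrac12N^ge^{-\gamma L/g}.$$
*If $G$ is nontrivial and $L=o(g^2)$, then the maximum of the left side over $x$ tends to $1$ as $g\to\infty$.*

Section 2.2 introduces the operators used in the proofs. Section 2.3 classifies the orbits, Section 2.4 bounds the spectral gap, and Section 2.5 proves the theorem.

### 2.2. Operators.

All inner products and norms refer to counting measure. We call $\{i,i+1\}$ an *edge*, and we put
$$Q_ih(x):=\sum_{s\in\mathcal S}\nu_i(s)\,h(x\circ s^{(i)}).$$
For an interval $I\subseteq\{1,\dots,g\}$, let $\Delta_I:=\sum(1-Q_i)$, where the sum is over the edges in $I$. Let $\Pi_I$ be the orthogonal projection onto $\ker\Delta_I$. It replaces $x_I$ by a uniform element of its orbit under the moves in $I$, and it leaves the other handles alone. Operators belonging to disjoint intervals commute, and $\Pi_\emptyset=1$. We omit the subscript when $I=\{1,\dots,g\}$.

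We have $P=1-\Delta/(g-1)$, and $P$ is positive semidefinite by laziness. Since $1-y\le e^{-y}$,
$$0\le P^L-\Pi\le e^{-L\Delta/g}-\Pi.\tag{2.2.1}$$
The operator $e^{-t\Delta}$ describes a process in continuous time. Each edge $i$ *rings* at rate one, and at each ring a move drawn from $\nu_i$ is applied there.

### 2.3. Orbits.

A tuple *generates* the subgroup generated by its entries. Moves preserve this subgroup. We write $x\sim y$ if $x$ and $y$ are in the same orbit, and we write $xy$ for their concatenation.

The next lemma is a version, for surfaces with boundary, of the stable classification of Livingston (1985) and Dunfield and Thurston (2006). We adapt their stabilization argument.

**Lemma 2.3.1.** *Let $K$ be a finite group. There exist an integer $n_0$, a finite group $\Lambda$, and a map $\omega:K^2\to\Lambda$ with the following properties. The image of $\omega$ generates $\Lambda$, and $\omega(1,1)=1$. For $n\ge n_0$, two tuples in $(K^2)^n$ that generate $K$ are in the same orbit if and only if they have the same product $\omega(x):=\omega(x_1)\cdots\omega(x_n)$.*

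*Proof.* The following four substitutions are invertible and preserve the product of the commutators. They therefore come from elements of $\Gamma$.

- (M1) $(a,b)\mapsto(a,ba)$.
- (M2) $(a,b)\mapsto(aba^{-1},a^{-1})$.
- (M3) $(a,b)(a',b')\mapsto(wa'w^{-1},wb'w^{-1})(a,b)$, where $w=[a,b]$.
- (M4) $(a,b)(a',b')\mapsto(a,wb)(wa'w^{-1},b'w^{-1})$, where $w=ba^{-1}b^{-1}a'$.

By (M3), a handle $(1,h)$ can be moved past any other handle without changing either.

Next, (M4) followed by (M1) takes $(a,b)(1,h)$ to $(a,b)(1,hbab^{-1})$. If we apply (M2) to the first handle beforehand and undo it afterwards, we get $(a,b)(1,hb)$ instead. The elements $b$ and $bab^{-1}$ generate $\langle a,b\rangle$. Using each handle of $x$ in this way, we find that
$$x\,(1,h)\sim x\,(1,1)\qquad\text{if $x$ generates $K$ and $h\in K$.}\tag{2.3.2}$$

Finally, applying (M2) to the first of two handles, (M1) to the second, and then (M4) gives
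$$(a,b)(a',b')\sim(aba^{-1},\,b^{-1}a'a^{-1})\,(b^{-1}a'b,\,b'b).\tag{2.3.3}$$

Put $z:=(1,1)$, and let $x$ be a generating tuple of length $n$. Reserve at most $\log_2|K|$ handles that generate $K$. If $n$ is large, there are $|K|$ consecutive unreserved handles. By the pigeonhole principle applied to partial products, they include handles $i,\dots,j$ with $b_j\cdots b_i=1$. Repeated use of (2.3.3) makes the second entry of handle $j$ equal to $1$, and (M2) turns this handle into one of the form $(1,h)$. We move it to the end and apply (2.3.2). Thus $x\sim x'z$ for a generating tuple $x'$.

So for large $n$, appending $z$ maps the generating orbits of length $n-1$ onto those of length $n$. These sets are finite, so the maps are bijections beyond some length $n_0$.

Identify generating tuples $x$ and $y$ when $xz^i\sim yz^j$ for some $i,j$, and let $\Lambda$ be the set of classes. It is finite, and in each length $n\ge n_0$ the classes are exactly the orbits. Since $z$ can be moved freely, concatenation makes $\Lambda$ a semigroup.

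Let $e$ be a tuple listing all the handles $(1,h)$ with $h\in K$. It commutes with every tuple up to $\sim$, and by (2.3.2) its class is an identity for $\Lambda$. For a handle $p$, define $\omega(p)$ to be the class of $pe$. Then $\omega(z)=1$, and the class of any generating tuple $x$ is $\omega(x)$.

It remains to find inverses. By (2.3.3) and (M1),
$$(a,b)(bab^{-1},b^{-1})\sim(aba^{-1},ab^{-1}a^{-1})(a,1)\sim(aba^{-1},1)(a,1).$$
By (M2), both handles on the right can be put in the form $(1,h)$. So every $\omega(p)$ has a right inverse, and $\Lambda$ is a group. $\square$

**Corollary 2.3.4.** *There are at most $C$ orbits in $(G^2)^n$. Let $O$ be an orbit whose elements generate $K\le G$, and let $x$ be uniform on $O$. Then:*

*(a) $|O|\ge\eta|K|^{2n}$.*

*(b) If $B$ is an interval of length $r$, then $x_B$ generates $K$ with probability at least $1-Ce^{-\eta r}$. The joint law of the entries outside $B$ is within $Ce^{-\eta r}$, in total variation, of the law of independent uniform elements of $K$.*

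*Proof.* Bounded values of $n$ and $r$ are covered by adjusting the constants. The bound on the number of orbits follows from Lemma 2.3.1.

Let $y$ be uniform on $(K^2)^n$. The probability that $y_B$ fails to generate $K$ is at most $C4^{-r}$. Also, $\omega(y_B)$ is the position after $r$ steps of an irreducible aperiodic random walk on $\Lambda$. Hence
$$\mathbb P\{y\in O\mid y_{B^c}\}=|\Lambda|^{-1}+O(e^{-\eta r}),$$
uniformly in $y_{B^c}$. Taking $r=n$ gives (a). Conditioning on $y\in O$ gives (b). $\square$

### 2.4. The Spectral Gap.

We first show that averaging over two overlapping intervals nearly averages over their union.

**Lemma 2.4.1.** *If the intervals $I$ and $J$ have $r\ge1$ handles in common, then*
$$\|\Pi_J\Pi_I-\Pi_{I\cup J}\|\le Ce^{-\eta r}.$$

*Proof.* We may assume that $r$ is large and that neither interval contains the other. Put $B:=I\cap J$. Fix an orbit $O$ of tuples on $I\cup J$, and let $K$ be the subgroup that they generate. Start from any $x\in O$, and resample by $\Pi_I$, then $\Pi_J$, then $\Pi_I$.

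By Corollary 2.3.4, the following statements hold up to errors $Ce^{-\eta r}$. After the first resampling, $x_B$ generates the same subgroup as $x_I$, so $x_J$ generates $K$. After the second, $x_B$ generates $K$, and the entries of $x_{J\setminus I}$ are independent and uniform on $K$.

When $x_I$ generates $K$, its orbit is determined by $\omega(x_I)$, and hence by $O$ and $x_{J\setminus I}$. So after the third resampling, the laws obtained from any two starting points in $O$ are within $Ce^{-\eta r}$ of each other. The uniform distribution on $O$ is stationary, so each law is equally close to uniform.

Thus the symmetric matrix $\Pi_I\Pi_J\Pi_I-\Pi_{I\cup J}$ has absolute row sums at most $Ce^{-\eta r}$. Its norm obeys the same bound, and this norm equals $\|\Pi_J\Pi_I-\Pi_{I\cup J}\|^2$. $\square$

The passage from such an estimate to a gap is standard. See Nachtergaele (1996), and see Cancrini, Martinelli, Roberto and Toninelli (2008) for the bisection argument used here.

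**Proposition 2.4.2.** *There is a constant $\gamma>0$ such that $\Delta_I\ge\gamma(1-\Pi_I)$ for every interval $I$.*

*Proof.* Let $\gamma_n$ be the best constant that works for all intervals of length at most $n$ and all admissible measures $\nu_i$. It is positive, because all weights are at least $\kappa$.

Let $W$ be an interval of large length $n$, and put $r:=\lfloor\sqrt n/2\rfloor$. Choose $r$ disjoint intervals $B$ of length $r$ in the middle third of $W$. For each $B$, write $W=I\cup J$, where $I\cap J=B$ and $|I|,|J|\le3n/4$.

Orthogonal projections $p,q$ satisfy $\|p+q\|\le1+\|pq\|$. Apply this to $\Pi_I-\Pi_W$ and $\Pi_J-\Pi_W$, and use Lemma 2.4.1. We obtain
$$\Delta_W+\Delta_B=\Delta_I+\Delta_J\ge\gamma_{3n/4}(2-\Pi_I-\Pi_J)\ge\gamma_{3n/4}(1-Ce^{-\eta r})(1-\Pi_W).$$
The average of the left side over the choices of $B$ is at most $(1+1/r)\Delta_W$. It follows that $\gamma_{4n/3}\ge(1-Cn^{-1/2})\gamma_n$ for large $n$. The product of these factors along a geometric sequence is positive. $\square$

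### 2.5. Random Walk on an Orbit.

*Proof of Theorem 2.1.1.* By (2.2.1) and Proposition 2.4.2, $\|P^L-\Pi\|\le e^{-\gamma L/g}$. Since $|\Omega|=N^{2g}$, the Cauchy–Schwarz inequality gives the upper bound.

For the lower bound, let the first $N$ handles of $x$ generate $G$, and let all the others equal $(1,1)$. Every move fixes a pair of trivial handles. So in one step the position of the last nontrivial handle increases by at most one, and it does so with probability at most $1/(g-1)$.

By Markov's inequality, after $o(g^2)$ steps the last $\lfloor g/2\rfloor$ handles are trivial with probability $1-o(1)$. Under $U_x$ they generate $G$ with probability $1-o(1)$, by Corollary 2.3.4. $\square$

## 3. Finite Quotients of Random Heegaard Splittings.

### 3.1. Introduction.

Now cap the surface, and take two copies of the handlebody in which $\alpha_1,\dots,\alpha_g$ bound disks. Gluing them by $\varphi_L$ gives a closed $3$-manifold $M_{g,L}$, with
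$$\pi_1(M_{g,L})=F_{2g}\big/\langle\!\langle\,\alpha_i,\ \varphi_L(\alpha_i):1\le i\le g\,\rangle\!\rangle.$$
Let $E:=\{x\in\Omega:a_1=\dots=a_g=1\}$. The homomorphisms from $\pi_1(M_{g,L})$ to $G$ are the tuples $x\in E$ for which $x\circ\varphi_L\in E$. Let $E^*$ be the set of tuples in $E$ that generate $G$, and write $\operatorname{Sur}$ for a set of surjections. Then
$$\mathbb E\,|\operatorname{Sur}(\pi_1(M_{g,L}),G)|=\langle1_{E^*},P^L1_{E^*}\rangle.\tag{3.1.1}$$

As $L\to\infty$, this tends to $\mathcal M_g(G):=\langle1_{E^*},\Pi1_{E^*}\rangle$. The limit is a uniform average over a finite quotient of the mapping class group of the closed surface, so it does not depend on the generating set. Dunfield and Thurston (2006, Section 6) proved that
$$\lim_{g\to\infty}\mathcal M_g(G)=|[G,G]|\cdot|H_2(G;\mathbb Z)|.\tag{3.1.2}$$
They count covers rather than surjections, which divides both sides by $|\operatorname{Aut}G|$.

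Our main result bounds the rate of convergence in $L$, uniformly in the genus.

**Theorem 3.1.3.** *Let $G$ be a finite group. There are constants $C_1,C_2,\gamma>0$, depending only on $G$, $\mathcal S$ and $\kappa$, with the following property. If $g\ge2$, $c\ge0$ and $L\ge C_1\,g\log g+cg$, then*
$$0\le\mathbb E\,|\operatorname{Sur}(\pi_1(M_{g,L}),G)|-\mathcal M_g(G)\le C_2e^{-\gamma c}.$$

The difficulty is that $\|1_E\|^2=N^g$, so the spectral gap alone gives order $g^2$ steps. Section 3.2 bounds the speed at which information travels along the row of handles. Section 3.3 shows that a bounded amount of continuous time reduces $N^g$ to $e^{\varepsilon g}$. Section 3.4 splits the resulting function into components and bounds their sizes, and Section 3.5 bounds their decay. Section 3.6 proves the theorem, a lower bound of the same order, and two limit laws.

### 3.2. Exposed Handles.

Divide an interval into $k$ subintervals, called *cells*, and run the continuous-time process on it for a time $s\ge1$. Write $X^x_s$ for the state reached from $x$, using the same rings and moves for all $x$. Write $\widetilde X^x_s$ for the state reached if rings on edges between cells are ignored.

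Call a position $i$ *exposed* if the following holds for one of the two ends of its cell. The edges leading from that end to $i$ have rings whose times form an increasing sequence, or have rings whose times form a decreasing sequence. The ends themselves count as exposed. The set $R$ of exposed positions meets each cell in the union of an initial segment and a final segment.

**Lemma 3.2.1.** *(a) The states $X^x_s$ and $\widetilde X^x_s$ agree outside $R$.*

*(b) If all entries of $X^x_s$ in a cell $J$ lie in a subgroup $K$, then so do all entries of $x$ in $J\setminus R$.*

*(c) For every $\lambda\ge1$, we have $\mathbb E\,\lambda^{|R|}\le\exp\{(\lambda^4+4\log\lambda)sk\}$.*

*Proof.* A disagreement between the two processes can be created only at the end of a cell. It can spread to a neighbor only when the edge between them rings. This proves (a).

For (b), undo the moves in reverse order. Inverse moves are given by words in the entries, so they preserve the property that two handles have all their entries in $K$. An entry outside $K$ can therefore enter $J$ only at an end, and it can spread only along rings at decreasing times.

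For (c), the exposed part of a cell is covered by four segments, one for each end and each direction of time. The length of each is stochastically at most one plus a Poisson variable of mean $s$. By Hölder's inequality, a cell contributes a factor of at most $\lambda^4e^{s(\lambda^4-1)}$. Different cells use different edges, so they are independent. $\square$

### 3.3. An Entropy Bound.

For a set $I$ of positions, let $E_I\subseteq(G^2)^I$ consist of the tuples with $a_i=1$ for all $i\in I$. In this section, functions and norms are taken on $(G^2)^I$. We write $u(A)$ for the sum of a function $u$ over a set $A$.

**Lemma 3.3.1.** *For every interval $I$ of length $n$ and every $\theta\ge3$,*
$$\log\|e^{-\theta\Delta_I}1_{E_I}\|^2\le\frac{Cn}{\sqrt{\log\theta}}+C\theta.$$

*Proof.* Put
$$u_s:=e^{-s\Delta_I}1_{E_I},\qquad Z_s:=\|u_s\|^2,\qquad\psi_s:=u_s/\sqrt{Z_s},\qquad\mathcal E_s:=\langle\psi_s,\Delta_I\psi_s\rangle.$$
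Then $(\log Z_s)'=-2\mathcal E_s$ and $Z_0=N^n$. Also $Z_s\ge1$, since the trivial tuple is fixed by every move. Hence $\int_1^\theta\mathcal E_s\,ds\le\frac12n\log N$, and there is a time $s\in[1,\theta]$ with
$$s\,\mathcal E_s\le\frac{n\log N}{2\log\theta}.\tag{3.3.2}$$
Fix this $s$ and drop the subscripts.

Let $\ell:=\lceil s\sqrt{\log\theta}\,\rceil$. Divide $I$ into $k\le n/\ell+1$ cells $J_1,\dots,J_k$ of length at most $\ell$. Let $y$ be a random tuple with law $\mu:=\psi^2$. Let $K_j$ be the subgroup generated by $y_{J_j}$, and put
$$\sigma:=(K_1,\dots,K_k),\qquad V:=\sum_j|J_j|\,\mathbb E_\mu\log|K_j|.$$
We identify a value of $\sigma$ with the set of tuples having that value, and we write $\mathcal H$ for Shannon entropy.

Since $\mu=u^2/Z$, we have $\log Z=\mathcal H(y)+2\,\mathbb E_\mu\log u(y)$. Jensen's inequality, applied conditionally on $\sigma$, gives
$$\mathbb E_\mu\log u(y)+\mathcal H(y)=\mathbb E_\mu\log\frac{u(y)}{\mu(y)}\le\mathbb E_\mu\log u(\sigma)+\mathcal H(\sigma).$$
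Moreover $\mathcal H(\sigma)\le Ck$. Therefore
$$\log Z\le2\,\mathbb E_\mu\log u(\sigma)-\mathcal H(y)+Ck.\tag{3.3.3}$$

We first bound $u(\sigma)$, which is the expected number of $x\in E_I$ with $X^x_s\in\sigma$. Such an $x$ has one free entry per handle. By Lemma 3.2.1(b), this entry lies in $K_j$ at each unexposed position of $J_j$. So $u(\sigma)\le\mathbb E N^{|R|}\prod_j|K_j|^{|J_j|}$, and Lemma 3.2.1(c) gives
$$\mathbb E_\mu\log u(\sigma)\le V+Csk.\tag{3.3.4}$$

Next we bound $\mathcal H(y)$ from below. Let $h$ be a probability density with respect to the uniform distribution on $M$ points. Then
$$h\log h-h+1\le5\log(eM)\,(\sqrt h-1)^2.$$
Indeed, where $h\le4$, the inequality $\log\sqrt h\le\sqrt h-1$ bounds the left side by $(1+2\sqrt h)(\sqrt h-1)^2$. Where $4<h\le M$, we use $h\le4(\sqrt h-1)^2$. Averaging gives
$$\mathbb E[h\log h]\le10\log(eM)\operatorname{Var}(\sqrt h).$$
This is a weak form of the logarithmic Sobolev inequality for the complete graph in Diaconis and Saloff-Coste (1996).

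Let $O_j$ be the orbit of $y_{J_j}$. Apply the last inequality to the conditional law of $y_{J_j}$, given $O_j$ and $y_{I\setminus J_j}$. Here $M\le N^{2\ell}$, and the average of the conditional variances is $\|(1-\Pi_{J_j})\psi\|^2$. By Proposition 2.4.2,
$$\mathcal H(y_{J_j}\mid y_{I\setminus J_j},O_j)\ge\mathbb E_\mu\log|O_j|-C\ell\,\langle\psi,\Delta_{J_j}\psi\rangle.$$
By the chain rule, the sum of the left sides is at most $\mathcal H(y)$. Corollary 2.3.4(a) now yields
$$\mathcal H(y)\ge2V-Ck-C\ell\,\mathcal E.\tag{3.3.5}$$

When (3.3.4) and (3.3.5) are substituted in (3.3.3), the terms $2V$ cancel. With (3.3.2), this leaves
$$\log Z_s\le C(sk+\ell\,\mathcal E_s)\le\frac{Cn}{\sqrt{\log\theta}}+C\theta.$$
Finally, $Z_\theta\le Z_s$. $\square$

### 3.4. Components and Their Sizes.

Let $m\le g$. Divide $\{1,\dots,g\}$ into consecutive *blocks* $B_1,\dots,B_d$, each of length between $m$ and $2m$. We start from the telescoping identity
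$$1=\Pi+\sum_{j=1}^d\big(\Pi_{B_1\cup\dots\cup B_{j-1}}-\Pi_{B_1\cup\dots\cup B_j}\big).$$
Multiply the $j$th summand by the same identity for $B_{j+1},\dots,B_d$, and continue in this way.

The resulting terms are indexed by sets $T$ of blocks. A set $T$ with $k$ elements divides $\{1,\dots,g\}$ into consecutive intervals $I_1,\dots,I_k,J_{k+1}$. Each $I_j$ ends with the $j$th block of $T$, and $J_{k+1}$ may be empty. For $j\le k$, let $J_j$ be $I_j$ without its last block. Put
$$D_T:=\Pi_{J_{k+1}}\prod_{j=1}^k(\Pi_{J_j}-\Pi_{I_j}),\qquad\Pi^T:=\prod_{j=1}^{k+1}\Pi_{J_j}.$$
Both are orthogonal projections, and
$$1=\sum_TD_T,\qquad D_\emptyset=\Pi,\qquad D_T=D_T\Pi^T.\tag{3.4.1}$$

The next bound depends on $|T|$, but not on the lengths of the intervals $J_j$.

**Lemma 3.4.2.** *For every $\varepsilon>0$ there exist $\theta$ and $m_0$, independent of $g$, such that for all $m\ge m_0$ and all nonempty $T$,*
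$$\|\Pi^Te^{-\theta\Delta}1_E\|\le e^{\varepsilon m|T|}.$$

*Proof.* Put $k:=|T|$ and $u:=e^{-\theta\Delta}1_E$. Let $Y$ be the union of the blocks in $T$, so that $|Y|\le2mk$. We apply Section 3.2 at time $\theta$, taking as cells the blocks in $T$ and the nonempty $J_j$. There are at most $3k$ cells.

The projection $\Pi^T$ averages over the parts of a partition of $\Omega$. A part $\mathcal A$ is specified by a tuple $y$ on $Y$ and an orbit on each $J_j$. Let $K_j$ be the subgroup generated by the tuples in the $j$th orbit. By Corollary 2.3.4, there are at most $C^k$ choices of orbits, and
$$|\mathcal A|\ge C^{-k}w(\mathcal A)^2,\qquad\text{where}\quad w(\mathcal A):=\prod_j|K_j|^{|J_j|}.$$
For any function $h$, we have $\|\Pi^Th\|^2=\sum_{\mathcal A}h(\mathcal A)^2/|\mathcal A|$.

Write $u=\sum_Au^A$, where $u^A$ is the contribution of the event $\{R=A\}$. Thus
$$u^A(\mathcal A)=\mathbb E\big[1_{\{R=A\}}\,\#\{x\in E:X^x_\theta\in\mathcal A\}\big].$$
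On this event, Lemma 3.2.1(b) leaves at most $N^{|A|}w(\mathcal A)$ possibilities for $x$ outside $Y$. We count the possibilities for $x_Y$ in two ways.

First, let $v:=\bigotimes_{B\in T}e^{-\theta\Delta_B}1_{E_B}$, a function on $(G^2)^Y$. The restriction of $\widetilde X^x_\theta$ to $Y$ depends on $x$ only through $x_Y$. So Lemma 3.2.1(a) gives
$$u^A(\mathcal A)\le N^{|A|}w(\mathcal A)\sum_{y'}v(y'),$$
where $y'$ ranges over the tuples that agree with $y$ on $Y\setminus A$. As a function of $y$, this sum has norm at most $N^{2|A|}\|v\|$. Hence
$$\|\Pi^Tu^A\|\le C^kN^{3|A|}\|v\|.\tag{3.4.3}$$

Second, there are only $N^{|Y|}$ choices for $x_Y$ and $N^{2|Y|}$ values of $y$. Hence also
$$\|\Pi^Tu^A\|\le C^kN^{|A|+4mk}\,\mathbb P\{R=A\}.\tag{3.4.4}$$

Choose $\delta>0$ with $(2N^3)^\delta\le e^{\varepsilon/3}$. By Lemma 3.3.1, we may choose $\theta$ so that $\|v\|\le\exp(\varepsilon mk/3+C\theta k)$.

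A possible value of $R$ is described by two lengths per cell. So at most $2^{\delta mk+6k}$ values $A$ have $|A|\le\delta mk$. By (3.4.3), their total contribution to $\|\Pi^Tu\|$ is at most $\exp(2\varepsilon mk/3+C\theta k)$.

By (3.4.4), the remaining values contribute at most $C^k\,\mathbb E N^{(1+4/\delta)|R|}$. By Lemma 3.2.1(c), this is at most $e^{C'k}$, where $C'$ depends on $\delta$ and $\theta$ but not on $m$ or $g$. For large $m$, the two contributions add up to at most $e^{\varepsilon mk}$. $\square$

### 3.5. Decay of the Components.

We now show that failures of equilibrium in well separated intervals decay independently.

**Lemma 3.5.1.** *Let $W_1,\dots,W_k$ be intervals that remain disjoint when each is extended by $r\ge1$ positions on both sides. If $\Pi_{W_j}h=0$ for every $j$, then*
$$\|e^{-t\Delta}h\|\le\Big[e^{-\gamma t}+\Big(\frac2{2+\gamma}\Big)^r\Big]^k\|h\|.$$

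*Proof.* Let each interval grow as follows. Whenever an edge with exactly one end in the interval rings, add the other end. Discard the $j$th interval at the time $\tau_j\le\infty$ of its $r$th growth. The $\tau_j$ depend on disjoint sets of edges, so they are independent. Each interval grows at rate at most $2$, so $\mathbb Ee^{-\gamma\tau_j}\le(2/(2+\gamma))^r$.

Suppose that $q$ intervals are present and that their projections annihilate $h$. Let $\partial$ be the set of their boundary edges, and put $\Delta':=\sum_{i\notin\partial}(1-Q_i)$. Conditioning on the first ring in $\partial$ gives
$$e^{-t\Delta}h=e^{-|\partial|t}e^{-t\Delta'}h+\sum_{i\in\partial}\int_0^te^{-|\partial|s}\,e^{-(t-s)\Delta}\,Q_i\,e^{-s\Delta'}h\,ds.\tag{3.5.2}$$

Let $W$ be one of the present intervals. Every edge outside $\partial$ is either contained in $W$ or disjoint from it, so $\Delta'$ commutes with $\Pi_W$. Thus $\Delta'$ preserves the common kernel of these projections. On that kernel, $\Delta'\ge\sum_W\Delta_W\ge q\gamma$. It follows that $\|e^{-s\Delta'}h\|\le e^{-q\gamma s}\|h\|$.

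If the edge $i$ enlarges $W$ to $W'$, then $\Pi_{W'}Q_i=\Pi_{W'}=\Pi_{W'}\Pi_W$. Also $Q_i$ is a contraction, and it commutes with the projections of the other intervals. So $Q_ie^{-s\Delta'}h$ is annihilated by the projections of the updated intervals, and we may apply (3.5.2) to it.

There are at most $rk$ growths, so this iteration terminates. It gives
$$\|e^{-t\Delta}h\|\le\mathbb E\exp\Big(-\gamma\sum_j\min(t,\tau_j)\Big)\,\|h\|.$$
The lemma follows from the independence of the $\tau_j$. $\square$

**Lemma 3.5.3.** *There is a constant $\rho>0$, independent of $g$, such that for all sufficiently large $m$ and all $T$,*
$$\|e^{-m\Delta}D_T\|\le e^{-\rho m|T|}.$$

*Proof.* Put $k:=|T|$ and $D_j:=\Pi_{J_j}-\Pi_{I_j}$. For each odd $j\le k$, let $W_j$ consist of the last two blocks of $I_j$. If $I_j$ has only one block, let $W_j=I_j$. We claim that
$$\|\Pi_{W_j}D_j\|=\|\Pi_{W_j}\Pi_{J_j}-\Pi_{I_j}\|\le Ce^{-\eta m}.$$
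If $I_j$ has one block, the operator vanishes. Otherwise $W_j$ and $J_j$ overlap in a block, and Lemma 2.4.1 applies.

For each odd $j$, substitute $D_j=(1-\Pi_{W_j})D_j+\Pi_{W_j}D_j$ in the definition of $D_T$, and expand. Factors with different indices commute. Consecutive intervals $W_j$ are separated by at least $m$ positions. So in each term we may apply Lemma 3.5.1, with $r=\lfloor m/2\rfloor$, to those $j$ for which the first summand was chosen. Adding the resulting bounds gives
$$\|e^{-m\Delta}D_T\|\le\Big[e^{-\gamma m}+\Big(\frac2{2+\gamma}\Big)^{\lfloor m/2\rfloor}+Ce^{-\eta m}\Big]^{\lceil k/2\rceil}.$$
For a suitable $\rho>0$ and all large $m$, the bracket is at most $e^{-2\rho m}$. $\square$

### 3.6. Analysis of the Random Heegaard Splitting.

We can now combine the estimates.

*Proof of Theorem 3.1.3.* Take $\rho$ from Lemma 3.5.3, and take $\theta$ from Lemma 3.4.2 with $\varepsilon=\rho/2$. Let $m:=\lceil(2/\rho)\log g\rceil$. If $g$ is large, then $m\le g$ and both lemmas apply. By (3.4.1),
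$$\begin{aligned}
\|(e^{-(m+\theta)\Delta}-\Pi)1_E\|&\le\sum_{T\ne\emptyset}\|e^{-m\Delta}D_T\|\cdot\|\Pi^Te^{-\theta\Delta}1_E\|\\
&\le\sum_{k\ge1}\binom gk e^{-\rho mk/2}\le\sum_{k\ge1}\frac1{k!}<2.
\end{aligned}$$
For the finitely many remaining values of $g$, the left side is at most $N^{g/2}$. So its square is at most a constant $C_2$ for all $g\ge2$.

Choose $C_1$ so that $2(m+\theta)\le C_1\log g$ for all $g\ge2$. Then $L/g\ge2(m+\theta)+c$. By (2.2.1) and Proposition 2.4.2,
$$\langle1_E,(P^L-\Pi)1_E\rangle\le e^{-\gamma c}\,\|(e^{-(m+\theta)\Delta}-\Pi)1_E\|^2\le C_2e^{-\gamma c}.$$

The operator $P^L-\Pi$ is positive semidefinite. It does not connect tuples that generate $G$ with tuples that do not. Hence
$$0\le\langle1_{E^*},(P^L-\Pi)1_{E^*}\rangle\le\langle1_E,(P^L-\Pi)1_E\rangle,$$
and (3.1.1) completes the proof. $\square$

So order $g\log g$ steps suffice. A coupon collector argument shows that this order cannot be lowered.

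**Theorem 3.6.1.** *Let $g\ge4$, $c>0$ and $L\le\frac12(g-3)(\log g-c)$. With probability at least $1-16e^{-c}$, the group $\pi_1(M_{g,L})$ surjects onto a free group of rank at least $e^c/8$.*

*Proof.* Call an even position $i<g$ *untouched* if neither of its two edges is chosen in the $L$ steps. This event has probability
$$\Big(1-\frac2{g-1}\Big)^L\ge e^{-2L/(g-3)}\ge\frac{e^c}g.$$
There are at least $g/4$ even positions $i<g$, so the number of untouched positions has mean at least $e^c/4$. The events involve disjoint pairs of edges and are pairwise negatively correlated, so the variance is at most the mean. By Chebyshev's inequality, at least $e^c/8$ positions are untouched, with the stated probability.

Send the $\beta_i$ at untouched positions to distinct free generators, and send all other generators of $F_{2g}$ to $1$. Each step acts on two trivial handles, so this homomorphism is fixed by $\varphi_L$. It therefore kills every $\alpha_i$ and every $\varphi_L(\alpha_i)$. $\square$

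In particular, if $L\le(\frac12-\varepsilon)g\log g$ for a fixed $\varepsilon>0$, then the number of surjections onto any nontrivial finite group tends to infinity in probability. For words somewhat longer than $g\log g$, we recover two limit laws that Dunfield and Thurston (2006) obtained in the iterated limit.

**Corollary 3.6.2.** *Suppose that $g\to\infty$ and $L/(g\log g)\to\infty$.*

*(a) Let $G$ be a nonabelian finite simple group. The number of normal subgroups of $\pi_1(M_{g,L})$ with quotient $G$ converges in distribution to a Poisson variable of mean $|H_2(G;\mathbb Z)|/|\operatorname{Out}G|$.*

*(b) For every prime $p$,*
$$\mathbb P\{H_1(M_{g,L};\mathbb F_p)=0\}\longrightarrow\prod_{j\ge1}(1+p^{-j})^{-1}.$$

*Proof.* By Theorem 3.1.3, the expected number of surjections onto each fixed finite group converges to the value in (3.1.2).

For (a), let $\xi$ be the number of such normal subgroups. A surjection onto $G^k$ is the same as a list of $k$ surjections onto $G$ with distinct kernels. Since $G$ is perfect, $H_2(G^k;\mathbb Z)\cong H_2(G;\mathbb Z)^k$. Hence
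$$|\operatorname{Aut}G|^k\;\mathbb E[\xi(\xi-1)\cdots(\xi-k+1)]\longrightarrow|G|^k\,|H_2(G;\mathbb Z)|^k.$$
So the factorial moments of $\xi$ converge to those of the stated Poisson law.

For (b), let $d:=\dim H_1(M_{g,L};\mathbb F_p)$. Put $t_k:=p^{k(k-1)/2}\binom dk_p$, where $\binom dk_p$ is the Gaussian binomial coefficient. For $d\ge1$, the Pascal identity for these coefficients gives
$$\sum_{k=0}^{r}(-1)^kt_k=(-1)^rp^{r(r+1)/2}\binom{d-1}r_p.$$
Thus for every $d\ge0$, this partial sum differs from $1_{\{d=0\}}$ by at most $t_{r+1}$.

There are $\binom dk_p\,|GL_k(\mathbb F_p)|$ surjections onto $\mathbb F_p^k$, and $|H_2(\mathbb F_p^k;\mathbb Z)|=p^{k(k-1)/2}$. Therefore
$$\mathbb E\,t_k\longrightarrow p^{-k}\prod_{j=1}^k(1-p^{-j})^{-1}.$$
These limits tend to zero as $k\to\infty$, so $\mathbb P\{d=0\}$ converges to their alternating sum. By Euler's identity, that sum is the stated product. $\square$

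The table collects the orders of magnitude for a fixed nontrivial group $G$.

| Quantity | Bound | Number of steps | Proof |
|---|---|---|---|
| Expected number of surjections $\pi_1(M_{g,L})\to G$ | sufficient | $g\log g$ | Theorem 3.1.3 |
| | necessary | $g\log g$ | Theorem 3.6.1 |
| Worst-case total variation on orbits in $\operatorname{Hom}(F_{2g},G)$ | sufficient | $g^2$ | Theorem 2.1.1 |
| | necessary | $g^2$ | Theorem 2.1.1 |
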